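\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ram}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title[A sharp Balian--Low inequality]{Deformations and a sharp Balian--Low inequality for Gaussian Gabor frames}
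\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best possible condition number of a Gaussian Gabor frame in the limit of high dimension. For every $\delta>1$, the infimum of the ratio of the frame bounds over all point sets of density $\delta$ in $\R^{2d}$ converges to $(\sqrt\delta+1)^2/(\sqrt\delta-1)^2$ as $d\to\infty$. The same formula holds for Riesz sequences of density $\delta<1$. The lower bound is a sharp quantitative Balian--Low theorem, and it is proved by a deformation argument. It is valid on every locally compact abelian group $\R^d\times H$, for windows that are Gaussian in the Euclidean variables and for arbitrary weights. We show that it is asymptotically attained by periodic sets in the Euclidean case, and by lattices in the case of the adeles of a number field.
\end{abstract}

\maketitle

\section{Introduction}

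A family $(g_j)_{j\in J}$ in a Hilbert space is called a \emph{frame} with bounds $0<A\le B$ if
\[ A\|f\|^2\le\sum_{j\in J}|\langle f,g_j\rangle|^2\le B\|f\|^2 \]
for all vectors $f$. It is a \emph{Riesz sequence} with these bounds if $A\|c\|^2\le\|\sum_jc_jg_j\|^2\le B\|c\|^2$ for all $c\in\ell^2(J)$. In both cases the \emph{condition number} $B/A$ measures how stable the associated expansions are.

The Gabor system $\G(g,\Lambda)$ consists of the time-frequency shifts of a window $g\in L^2(\R^d)$ along a set $\Lambda\subseteq\R^{2d}$. It can only be a frame if $\Lambda$ has density at least $1$, and only a Riesz sequence if $\Lambda$ has density at most $1$ \cite{RaSt95}. The Balian--Low theorem excludes the density $1$ for windows in the Feichtinger algebra $S_0$. Feichtinger and Kaiblinger \cite{FeKa04} explained this by a deformation argument: a frame survives a small dilation of $\Lambda$, and the dilation lowers the density. On locally compact abelian groups, the argument leads to the following dichotomy.

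\begin{theorem}[Enstad--Jakobsen--Luef--Omland \cite{EJLO}]\label{intro:ejlo}
Let $G$ be a second-countable locally compact abelian group. If $G\cong\R^d\times H$ with $d\ge1$, then no window in $S_0(G)$ generates a frame over a lattice of volume $1$. Otherwise, for each lattice $\Lambda\subseteq G$, some window in $S_0(G)$ generates an orthonormal basis over $\Lambda\times\Lambda^\perp$.
\end{theorem}

Versions for nonuniform sets are known on $\R^d$ \cite{AsFeKa14} and on nilpotent Lie groups \cite{EnVe26}. The converse problem for lattices in $\R^{2d}$ was recently settled in \cite{DiLiTa26,CaPf26}.

These results decide when frames exist. They leave open how well conditioned a frame of a given density can be. The basic case is the Gaussian $\varphi_d(t)=2^{d/4}e^{-\pi|t|^2}$. Let $\kappa_d(\delta)$ be the infimum of $B/A$ over all sets $\Lambda\subseteq\R^{2d}$ of Beurling density $\delta$ such that $\G(\varphi_d,\Lambda)$ is a frame (if $\delta>1$) or a Riesz sequence (if $\delta<1$) with bounds $A,B$. The problem of minimizing $B/A$ goes back to Strohmer and Beaver \cite{StBe03}. Faulhuber and Strohmer \cite{FaSt24} posed it in all dimensions under the name \emph{quantum paving}, as an analogue of the sphere packing and covering problems. The only solved case that they record concerns lattices of even integer density in dimension $d=1$ \cite{BeFaSt21}.

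Our main result solves the problem in the limit of high dimension, at every density. For $\delta>0$ with $\delta\ne1$, put
\[ \Ram(\delta)=\Big(\frac{\sqrt\delta+1}{\sqrt\delta-1}\Big)^2=\Ram(1/\delta). \]

\begin{theorem}[cf.\ Theorem~\ref{thm:blt}, Theorem~\ref{thm:periodic}]\label{intro:main}
For every $\delta>0$ with $\delta\neq1$,
\[ \lim_{d\to\infty}\kappa_d(\delta)=\Ram(\delta). \]
The limit is achieved along periodic sets whose lower and upper bounds converge to $(\sqrt\delta-1)^2$ and $(\sqrt\delta+1)^2$.
\end{theorem}

The numbers $(\sqrt\delta\pm1)^2$ are the spectral edges of large random covariance matrices \cite{BaYi93}. Thus in high dimension no arrangement of Gaussians is better conditioned than a generic family of vectors with the same redundancy. Low dimensions behave very differently. The hexagonal lattice of density $2$ in $\R^2$ has condition number about $1.26$ \cite{StBe03}, whereas $\Ram(2)\approx33.97$. Product constructions are far from optimal: by \cite{BoGrLy10}, the cubic lattice of density $\delta>1$ has condition number at least $(c_\delta d)^d$ for large $d$.

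\subsection*{The Balian--Low inequality}

The lower bound in Theorem~\ref{intro:main} holds on all the groups in the first case of Theorem~\ref{intro:ejlo}, for arbitrary point sets and weights. We write $D^-$ and $D^+$ for the lower and upper Beurling density.

\begin{theorem}[cf.\ Theorem~\ref{thm:blt}]\label{intro:blt}
Let $G=\R^d\times H$ and $g=\varphi_d\otimes h$ with $h\in S_0(H)$, and let $\sigma>1$. Consider a weighted Gabor system with window $g$ over a set $\Lambda\subseteq G\times\widehat G$. If it is a frame with $D^-(\Lambda)\le\sigma$, or a Riesz sequence with $D^+(\Lambda)\ge1/\sigma$, then its bounds satisfy
\[ \frac BA\ \ge\ \Ram(\sigma)-C_\sigma\frac{\log d}{d^{1/3}}\qquad(d\ge2), \]
where $C_\sigma$ depends only on $\sigma$.
\end{theorem}

For frames of density $\delta$, this says that
\[ \delta\ \ge\ \Big(\frac{\sqrt B+\sqrt A}{\sqrt B-\sqrt A}\Big)^2-o(1), \]
which is the sharp asymptotic form of the strict inequality $\delta>1$. The proof also gives that strict inequality for every $d\ge1$, with explicit constants. In a fixed dimension, the condition number is known to blow up at least like $(\delta-1)^{-1}$ as a set is dilated towards the critical density \cite{BoGrLy10,GrRoSp23}. Theorem~\ref{intro:main} shows that the optimal rate in the high-dimensional limit is $16(\delta-1)^{-2}$.

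The proof keeps the scheme of \cite{FeKa04,EJLO}, but determines how far the deformation can be pushed. In high dimension, the dilated system still reproduces all time-frequency shifts of $g$ up to a small error, as long as the dilation multiplies volumes by less than $(\sqrt B+\sqrt A)^2/(\sqrt B-\sqrt A)^2$; see Theorem~\ref{thm:deform}. The density theorem then applies to the dilated set.

On the adeles, the bound is sharp already for lattices.

\begin{theorem}[cf.\ Theorem~\ref{thm:adeles}, Corollary~\ref{cor:adeles}]
Let $\K$ be a number field of degree $d\ge2$ and let $\delta>1$. The infimum of $B/A$ over all Gabor frames on $\A_\K$ with a lattice of volume $1/\delta$ and a window of the form $\varphi_d\otimes h$, $h\in S_0$, lies between $\Ram(\delta)-C_\delta d^{-1/3}\log d$ and $\Ram(\delta)$.
\end{theorem}

We comment on the closest earlier work. Frames and Riesz sequences with density close to $1$ are constructed in \cite{GHOR19,BoVe25,BoVe26}. The constant $\Ram(\delta)$ is the upper bound of Batson, Spielman and Srivastava \cite{BaSpSr12} for weighted sparsification in finite dimensions. Theorem~\ref{intro:blt} is a matching lower bound in the spirit of the Alon--Boppana theorem \cite{Ni91,SrTr18}. The energy bound of Cohn and de Courcy-Ireland \cite{CoCo18} controls the second moment of the spectrum of the frame operator, but does not determine its edges. Our use of Chebyshev polynomials follows Demko, Moss and Smith \cite{DeMoSm84}. Both constructions split a random operator into a creation and an annihilation part. This is an established technique (see \cite{Me93} for Bernoulli variables), and related edge theorems for random subframes and Gaussian matrices appear in \cite{Ku23,BaBoHa23}.

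Two questions remain open. We do not know whether lattices in $\R^{2d}$ achieve the limit in Theorem~\ref{intro:main}, and we do not determine the optimal values of $A$ and $B$ separately.

Section~\ref{sec:tfa} fixes notation and proves the form of the density theorem that we need. Section~\ref{sec:deform} contains the deformation theorem, and Section~\ref{sec:blt} derives the Balian--Low inequality from it. The periodic sets are constructed in Section~\ref{sec:periodic} and the adelic lattices in Section~\ref{sec:adeles}.

\section{Time-frequency analysis and density}\label{sec:tfa}

\subsection{Gabor systems}

Groups are second-countable, locally compact and abelian, and are written additively. We put $\pi(y,\omega)f(t)=\omega(t)f(t-y)$ for $(y,\omega)\in G\times\widehat G$. The product of a Haar measure on $G$ with its dual measure is denoted by $|\cdot|$. For a unit vector $g$ and a positive operator $Y$ on $L^2(G)$, the orthogonality relations give
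\begin{equation}\label{eq:moyal}
\int_{G\times\widehat G}\langle Y\pi(x)g,\pi(x)g\rangle\,dx=\tr Y .
\end{equation}
We need one property of the Feichtinger algebra $S_0(G)$, see \cite{Ja18}. If $g\in S_0(G)$ and $\Psi(x)=|\langle g,\pi(x)g\rangle|^2$, then $x\mapsto\sup_{u\in U}\Psi(x+u)$ is integrable for each compact set $U$.

Let $\Lambda$ be a countable family of points in $G\times\widehat G$, and let $w=(w_\lambda)$ be positive weights. The weighted Gabor system $\G(g,\Lambda,w)$ consists of the vectors $g_\lambda=w_\lambda\pi(\lambda)g$. We drop $w$ when all weights are $1$. The system is \emph{Bessel} if the analysis operator $Cf=(\langle f,g_\lambda\rangle)_\lambda$ is bounded from $L^2(G)$ to $\ell^2(\Lambda)$. We then write $S=C^*C$ and $\Gamma=CC^*$. The frame condition reads $A\le S\le B$, and the Riesz condition reads $A\le\Gamma\le B$. Standard basis vectors of $\ell^2$-spaces are denoted by $e_\lambda$.

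The lower and upper densities are
\[ D^-(\Lambda)=\sup_K\inf_F\frac{\#(\Lambda\cap(F+K))}{|F|},\qquad D^+(\Lambda)=\inf_K\sup_F\frac{\#(\Lambda\cap F)}{|F+K|}, \]
where $K$ and $F$ range over compact sets of positive measure. They agree with the usual Beurling densities \cite{PoRiSt22}. For a lattice $\Delta$, both equal $1/\vol(\Delta)$. An automorphism that multiplies the measure by $m$ divides both densities by $m$.

Let $\Delta^\circ$ be the adjoint of a lattice $\Delta$, so that $\vol(\Delta^\circ)=1/\vol(\Delta)$. For $g,g'\in S_0(G)$ one has Janssen's representation
\begin{equation}\label{eq:janssen}
\sum_{\lambda\in\Delta}\langle\,\cdot\,,\pi(\lambda)g\rangle\pi(\lambda)g'=\frac1{\vol(\Delta)}\sum_{\mu\in\Delta^\circ}\langle g',\pi(\mu)g\rangle\pi(\mu).
\end{equation}
The duality principle states that $\G(g,\Delta)$ is a frame with bounds $A,B$ if and only if $\G(g,\Delta^\circ)$ is a Riesz sequence with bounds $\vol(\Delta)A$ and $\vol(\Delta)B$. Both facts are proved in \cite{JaLe16}.

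\subsection{An approximate density theorem}

The following variant of the density theorem of \cite{RaSt95} needs no lower bound on $S$ or $\Gamma$.

\begin{lemma}\label{lem:density}
Let $g\in S_0(G)$ be a unit vector, let $\G(g,\Lambda,w)$ be Bessel, and let $\eps>0$.
\begin{enumerate}
\item If $D^-(\Lambda)<\infty$, there is $x\in G\times\widehat G$ such that
\[ \|\pi(x)g-C^*c\|^2+\eps\|c\|^2\ge1-D^-(\Lambda)-2\eps\quad\text{for all }c\in\ell^2(\Lambda). \]
\item If $\inf_\lambda w_\lambda>0$ and $D^+(\Lambda)>0$, there is $\lambda\in\Lambda$ such that
\[ \|e_\lambda-Cf\|^2+\eps\|f\|^2\ge1-1/D^+(\Lambda)-2\eps\quad\text{for all }f\in L^2(G). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=\|S\|$, and choose a compact symmetric neighbourhood $U$ of $0$ on which $\Psi\ge1/2$. Testing the Bessel inequality on $\pi(x)g$ gives
\begin{equation}\label{eq:local}
\sum_{\lambda\in x+U}w_\lambda^2\le2B\quad\text{for all }x.
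\end{equation}
Together with the integrability of the local supremum of $\Psi$, this yields a compact set $K$ of positive measure such that
\[ \sup_x\sum_{\lambda\notin x+K}w_\lambda^2\Psi(\lambda-x)\le\eps^2,\qquad B\int_{K^c}\Psi\le\eps^2. \]

(i) The minimum of the left-hand side over $c$ is $\langle(1+S/\eps)^{-1}\pi(x)g,\pi(x)g\rangle$. Choose $F$ such that $N=\#(\Lambda\cap(F+K))\le(D^-(\Lambda)+\eps)|F|$. Let $S'$ be the frame operator of the points outside $F+K$, and put
\[ Y=(1+S'/\eps)^{-1}-(1+S/\eps)^{-1}. \]
Then $0\le Y\le1$ and $Y$ has rank at most $N$, so $\tr Y\le N$. Since $(1+S'/\eps)^{-1}\ge1-S'/\eps$, the choice of $K$ gives
\[ \langle(1+S'/\eps)^{-1}\pi(x)g,\pi(x)g\rangle\ge1-\eps\quad\text{for }x\in F. \]
By \eqref{eq:moyal}, the average of the minimum over $x\in F$ is therefore at least $1-\eps-N/|F|$.

(ii) The minimum over $f$ is
\[ \eps\langle(\Gamma+\eps)^{-1}e_\lambda,e_\lambda\rangle=1-\langle(S+\eps)^{-1}g_\lambda,g_\lambda\rangle. \]
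By \eqref{eq:local}, compact sets contain finitely many points of $\Lambda$. Choose $F$ such that $N=\#(\Lambda\cap F)$ satisfies $|F+K|\le(1/D^+(\Lambda)+\eps)N$. Let $S_F\le S$ be the frame operator of $\Lambda\cap F$, and put $Y=S_F(S_F+\eps)^{-1}$. We apply \eqref{eq:moyal}, using $Y\le1$ on $F+K$ and $Y\le S_F/\eps$ on the complement. Since $w_\lambda^2\le B$, this gives
\[ \sum_{\lambda\in\Lambda\cap F}\langle(S+\eps)^{-1}g_\lambda,g_\lambda\rangle\le\tr Y\le|F+K|+\eps N. \]
Some term on the left is at most $1/D^+(\Lambda)+2\eps$.
\end{proof}

\section{Deformation results}\label{sec:deform}

In this section and the next, $G=\R^d\times H$ with $d\ge1$, and $g=\varphi_d\otimes h$ for a unit vector $h\in S_0(H)$. We write points of $G\times\widehat G$ as $(z,y)$ with $z\in\R^{2d}$ and $y\in H\times\widehat H$. For $t>0$, the automorphism
\[ \alpha_t(z,y)=(\sqrt t\,z,y) \]
multiplies the measure by $t^d$. Given $\G(g,\Lambda,w)$, we denote by $C_t$, $S_t$ and $\Gamma_t$ the operators of the deformed system $\G(g,\alpha_t(\Lambda),w)$.

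\subsection{Dilation in the Fock space}

Let $m$ be $\pi^{-d}$ times Lebesgue measure on $\C^d$. The Bargmann transform \cite[Section 3.4]{Gr01} identifies $L^2(G)$ with the space of entire functions $f\colon\C^d\to L^2(H)$ for which
\[ \|f\|^2=\int\|f(z)\|^2e^{-|z|^2}\,dm(z)<\infty. \]
Put $\psi_\zeta(z)=e^{z\cdot\bar\zeta-|\zeta|^2/2}$. Up to a unimodular factor, $g_\lambda$ becomes $\psi_{z_\lambda}v_\lambda$. Here $v_\lambda\in L^2(H)$, and $z_\lambda=\sqrt\pi(x-i\omega)$ if $(x,\omega)$ is the Euclidean component of $\lambda$. Such factors affect none of our statements, so we discard them. Then $g$ is the constant function $h$, and
\[ (C_tf)_\lambda=\langle f(\sqrt t\,z_\lambda),v_\lambda\rangle e^{-t|z_\lambda|^2/2}. \]

\begin{lemma}\label{lem:monotone}
Let $0\le A\le B$.
\begin{enumerate}
\item If $A\le\Gamma\le B$ and $t\ge1$, then $A\le\Gamma_t\le B$.
\item If $A\le S\le B$ and $0<t\le1$, then $t^{-d}A\le S_t\le t^{-d}B$.
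\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vectors $\psi_{\sqrt t\zeta}$ have the same inner products as the vectors $\psi_\zeta\otimes\psi_{\sqrt{t-1}\zeta}$. For finitely supported $c$ it follows that
\[ \|C_t^*c\|^2=\int\|C^*c^{(u)}\|^2e^{-|u|^2}\,dm(u),\qquad c^{(u)}_\lambda=c_\lambda\psi_{\sqrt{t-1}z_\lambda}(u). \]
Moreover $\int\|c^{(u)}\|^2e^{-|u|^2}\,dm(u)=\|c\|^2$, which proves the claim.

(ii) For $u\in\C^d$ put $f_u(z)=f(\sqrt t\,z)\psi_u(\sqrt{1-t}\,z)$. We have $|\psi_u(\zeta)|^2e^{-|\zeta|^2}=e^{-|u-\zeta|^2}$, and this function has integral $1$ in $u$. Hence $f_u$ has finite norm, and
\[ \int\|Cf_u\|^2\,dm(u)=\|C_tf\|^2,\qquad\int\|f_u\|^2\,dm(u)=t^{-d}\|f\|^2. \]
Now apply the hypothesis to each $f_u$.
\end{proof}

For $t>0$, define
\[ (D_tf)(z)=f(\sqrt t\,z),\qquad(E_tc)_\lambda=e^{(t-1)|z_\lambda|^2/2}c_\lambda. \]
The operator $D_t$ multiplies homogeneous polynomials of degree $j$ by $t^{j/2}$. On their natural domains, $D_t$ and $E_t$ are positive self-adjoint operators that increase with $t$. We abbreviate $\tau_n=1+1/n$ for real $n>0$, and note that $1/(2-\tau_n)=\tau_{n-1}$ for $n>1$.

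\begin{lemma}\label{lem:growth}
Suppose that $S\le B$. Then
\begin{align}
D_tC^*c&=C_t^*E_tc&&(t\ge1,\ c\in\dom E_t),\label{eq:int1}\\
E_tCf&=C_{2-t}D_{1/(2-t)}f&&(1\le t<2,\ f\in\dom D_{1/(2-t)}).\label{eq:int2}
\end{align}
For every integer $j$ with $0\le j<n$, and whenever the right-hand sides are finite,
\begin{equation}\label{eq:growth}
\begin{split}
\|D_{\tau_n}S^jf\|&\le B^j\Big(\frac n{n-j}\Big)^{d/2}\|D_{\tau_{n-j}}f\|,\\
\|E_{\tau_n}\Gamma^jc\|&\le B^j\Big(\frac n{n-j}\Big)^{d/2}\|E_{\tau_{n-j}}c\|.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The identity $D_t\psi_\zeta=e^{(t-1)|\zeta|^2/2}\psi_{\sqrt t\zeta}$ gives \eqref{eq:int1} for finitely supported $c$. The general case follows because $D_t$ is closed and $C_t$ is bounded. Both sides of \eqref{eq:int2} have $\lambda$-th entry $\langle f(z_\lambda),v_\lambda\rangle e^{(t-2)|z_\lambda|^2/2}$. Lemma~\ref{lem:monotone} now gives
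\begin{equation}\label{eq:half}
\|D_{\tau_n}C^*c\|\le\sqrt B\,\|E_{\tau_n}c\|,\qquad\|E_{\tau_n}Cf\|\le\sqrt B\Big(\frac n{n-1}\Big)^{d/2}\|D_{\tau_{n-1}}f\|,
\end{equation}
for $n>0$ and $n>1$ respectively. Applying these two bounds alternately gives \eqref{eq:growth}, since the product of the factors telescopes.
\end{proof}

\subsection{Deformations of frames and Riesz sequences}

For $0<A<B$ we define
\begin{equation}\label{eq:gamma}
\gamma=\log\frac{\sqrt B+\sqrt A}{\sqrt B-\sqrt A},\quad\text{so that}\quad\cosh\gamma=\frac{B+A}{B-A},\quad\sqrt{\frac AB}=\tanh\frac\gamma2 .
\end{equation}

\begin{theorem}\label{thm:deform}
Let $0<A<B$, $k\in\N$, $n\ge2k$ and $s>0$, and assume that $\eta\coloneqq2sn/d\le1$. Put $t=e^{s/d}$ and
\[ \Theta=2\exp\Big(-k\Big[(1-\eta)\gamma-2\eta-\frac s2\Big(1+\frac{3k}n\Big)\Big]\Big). \]
Then $t<2$, and there is a constant $M$, depending only on $A,B,d,k,n$, such that the following hold.
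\begin{enumerate}
\item If $\G(g,\Lambda,w)$ is a frame with bounds $A,B$, then for every $x\in G\times\widehat G$ there is $c\in\ell^2(\Lambda)$ with $\|c\|\le M$ and $\|\pi(x)g-C_t^*c\|\le\Theta$.
\item If $\G(g,\Lambda,w)$ is a Riesz sequence with bounds $A,B$, then for every $\lambda\in\Lambda$ there is $f\in L^2(G)$ with $\|f\|\le M$ and $\|e_\lambda-C_{2-t}f\|\le\Theta$.
\end{enumerate}
\end{theorem}

If we let $d\to\infty$ and then $n\to\infty$, the error $\Theta$ tends to $2e^{-k(\gamma-s/2)}$. This is small for large $k$ whenever the volume factor $e^s$ of $\alpha_t$ is less than $e^{2\gamma}$.

\begin{proof}
Write $\tau=\tau_n$ and $t=\tau^\vartheta$. Since $\log\tau\ge1/(n+1)$, we have
\begin{equation}\label{eq:theta}
\vartheta\le s(n+1)/d\le\eta\le1 .
\end{equation}
In particular $t\le\tau<2$. Let $T_k$ be the Chebyshev polynomial of degree $k$, and define
\[ P(y)=\frac1{\cosh k\gamma}\,T_k\Big(\frac{B+A-2y}{B-A}\Big). \]
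Then $P(0)=1$, so $P(y)=1-yQ(y)$ for a polynomial $Q$ of degree $k-1$. Also $|P|\le1/\cosh k\gamma$ on $[A,B]$. All zeros of $P$ are positive, so its coefficients $P_j$ alternate in sign. Using $T_k(y)\le(2y)^k$ for $y\ge1$, we get
\begin{equation}\label{eq:coeff}
\sum_j|P_j|B^j=P(-B)\le\frac{(6\cosh\gamma)^k}{\cosh k\gamma}\le\frac{e^{k(\gamma+2)}}{\cosh k\gamma}.
\end{equation}

(i) Translating $\Lambda$ by $-\alpha_t^{-1}(x)$ preserves the frame bounds and translates $\alpha_t(\Lambda)$ by $-x$. We may therefore assume that $x=0$. Since $g$ is a constant function, $D_ug=g$ for all $u$. Put $c=E_tCQ(S)g$. As $t\le\tau$ and $k-1<n-1$, the estimates \eqref{eq:half} and \eqref{eq:growth} bound $\|c\|$ by a constant $M$ of the required kind. By \eqref{eq:int1},
\[ g-C_t^*c=D_tP(S)g . \]
The spectral theorem gives $\|P(S)g\|\le1/\cosh k\gamma$. From \eqref{eq:growth} and \eqref{eq:coeff} we obtain
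\[ \|D_\tau P(S)g\|\le\frac{e^{k(\gamma+2)}}{\cosh k\gamma}\Big(\frac n{n-k}\Big)^{d/2}. \]
Since $D_t=D_\tau^\vartheta$, H\"older's inequality for the spectral measure of $D_\tau$ interpolates between these two bounds:
\begin{equation}\label{eq:interp}
\|D_tP(S)g\|\le\frac{e^{k(\gamma+2)\vartheta}}{\cosh k\gamma}\Big(\frac n{n-k}\Big)^{d\vartheta/2}.
\end{equation}
We have $-\log(1-y)\le y+y^2$ for $0\le y\le1/2$, so \eqref{eq:theta} yields
\[ \frac{d\vartheta}2\log\frac n{n-k}\le\frac{sk}2\Big(1+\frac1n\Big)\Big(1+\frac kn\Big)\le\frac{sk}2\Big(1+\frac{3k}n\Big). \]
As $\cosh k\gamma\ge e^{k\gamma}/2$ and $\vartheta\le\eta$, the right-hand side of \eqref{eq:interp} is at most $\Theta$.

(ii) After a translation we may assume that $\lambda=0$, so that $E_ue_\lambda=e_\lambda$ for all $u$. Put $f=D_{1/(2-t)}C^*Q(\Gamma)e_\lambda$. Since $1/(2-t)\le\tau_{n-1}$, its norm is bounded by \eqref{eq:half} and \eqref{eq:growth}. By \eqref{eq:int2},
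\[ e_\lambda-C_{2-t}f=E_tP(\Gamma)e_\lambda. \]
We have $t-1\le\vartheta(\tau-1)$, and hence $E_t\le E_\tau^\vartheta$ entrywise. The second estimate in \eqref{eq:growth} and H\"older's inequality therefore bound $\|E_tP(\Gamma)e_\lambda\|$ by the right-hand side of \eqref{eq:interp}.
\end{proof}

\section{The Balian--Low inequality}\label{sec:blt}

We now apply the approximate density theorem to the deformed system.

\begin{theorem}\label{thm:blt}
Let $G=\R^d\times H$, let $g=\varphi_d\otimes h$ with $h\in S_0(H)$, and let $\sigma>1$. Suppose that $\G(g,\Lambda,w)$ is either a frame with $D^-(\Lambda)\le\sigma$ or a Riesz sequence with $D^+(\Lambda)\ge1/\sigma$. Let $A,B$ be its bounds.
\begin{enumerate}
\item If $d\ge2$, then $B/A\ge\Ram(\sigma)-C_\sigma d^{-1/3}\log d$, where $C_\sigma$ depends only on $\sigma$.
\item If $d\ge1$ and $\sigma=1+\phi$ with $0<\phi\le10^{-3}$, then
\[ \sqrt{\frac AB}\le19\phi+8\sqrt{\frac{\phi\log(1/\phi)}d}. \]
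\end{enumerate}
In particular, for every $d\ge1$, such a frame has $D^-(\Lambda)>1$ and such a Riesz sequence has $D^+(\Lambda)<1$.
\end{theorem}

\begin{proof}
We may normalize $h$. By decreasing $A$ slightly and passing to the limit, we may also assume that $A<B$. Let $k,n,s$ be as in Theorem~\ref{thm:deform}, with $e^s>\sigma$. The deformed systems are Bessel by Lemma~\ref{lem:monotone}.

In the frame case, $D^-(\alpha_t(\Lambda))\le\sigma e^{-s}$. In the Riesz case, $w_\lambda^2\ge A$ for all $\lambda$, and $(2-t)^{-d}\ge t^d=e^s$ gives $1/D^+(\alpha_{2-t}(\Lambda))\le\sigma e^{-s}$. In both cases Lemma~\ref{lem:density} and Theorem~\ref{thm:deform} show that
\[ 1-\sigma e^{-s}-2\eps\le\Theta^2+\eps M^2\quad\text{for all }\eps>0. \]
Letting $\eps\to0$ and taking logarithms, we arrive at
\begin{equation}\label{eq:master}
(1-\eta)\gamma\le\frac s2\Big(1+\frac{3k}n\Big)+2\eta+\frac1k\log\frac2{\sqrt{1-\sigma e^{-s}}},\qquad\eta=\frac{2sn}d .
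\end{equation}

(i) Take $k=\lfloor d^{1/3}\rfloor$, $n=d^{2/3}$ and $s=\log\sigma+1/k$. These values are admissible when $d$ is large in terms of $\sigma$. Since $1-e^{-1/k}\ge1/(2k)$, inequality \eqref{eq:master} gives
\[ \gamma\le\tfrac12\log\sigma+O_\sigma(d^{-1/3}\log d). \]
Now $B/A=\coth^2(\gamma/2)$ by \eqref{eq:gamma}, while $\Ram(\sigma)=\coth^2(\frac14\log\sigma)$. The claim follows because $\coth^2$ is decreasing and is Lipschitz away from $0$. The finitely many remaining values of $d$ are covered by enlarging $C_\sigma$.

(ii) Put $\ell=\log(1/\phi)$, and take $s=2\log\sigma\le2\phi$, $k=\lceil\frac14\sqrt{d\ell/\phi}\,\rceil$ and $n=2k$. Then
\[ \eta\le8\phi k/d\le2\sqrt{\phi\ell/d}+8\phi\le\tfrac12. \]
Moreover $1-\sigma e^{-s}\ge\phi/2$, so the logarithm in \eqref{eq:master} is at most $\ell$. Hence
\[ \sqrt{A/B}\le\gamma/2\le\tfrac52\phi+2\eta+\ell/k\le19\phi+8\sqrt{\phi\ell/d}. \]

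The last assertion follows from (ii) by letting $\phi\to0$.
\end{proof}

\section{Optimal periodic sets}\label{sec:periodic}

We turn to the upper bound in Theorem~\ref{intro:main}. The sets will be random unions of cosets inside a dense lattice. We will estimate high moments, and the next lemma turns such estimates into norm bounds.

\begin{lemma}\label{lem:schur}
Let $\Delta\subseteq\R^{2d}$ have mutual distances at least $1$, and let $b\ge0$. Let $M$ be a self-adjoint matrix indexed by $\Delta$ that is a product of at most $j$ matrices $Y$, each satisfying
\[ \sup_\lambda\sum_\mu|Y_{\lambda\mu}|e^{|\lambda-\mu|}\le e^b. \]
Then, for every $r>0$,
\[ \|M\|\le(2r+1)^d\sup_\lambda\|Me_\lambda\|+e^{jb-r}. \]
\end{lemma}

\begin{proof}
By Schur's test, $\|M\|\le\sup_\lambda\sum_\mu|M_{\lambda\mu}|$. The weighted row sums are submultiplicative, so the terms with $|\lambda-\mu|>r$ contribute at most $e^{jb-r}$. There are at most $(2r+1)^{2d}$ other terms, and we apply the Cauchy--Schwarz inequality to them.
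\end{proof}

\begin{lemma}\label{lem:parent}
For $d\ge2$ there is a lattice $\Delta\subseteq\R^{2d}$ of volume $4^{-d}$ such that $\pi|\lambda|^2\ge d/20$ for all nonzero $\lambda\in\Delta$, and
\[ \sum_{\mu\in\Delta^\circ\setminus\{0\}}e^{-\pi|\mu|^2/2}\le4\cdot2^{-d},\qquad\sum_{\lambda\in\Delta}e^{-\pi|\lambda|^2/4}\le5\cdot16^d. \]
\end{lemma}

\begin{proof}
Siegel's mean value theorem \cite{Si45} states that, for a Haar-random lattice of volume $v$, the sum of an integrable function over the nonzero lattice points has mean $v^{-1}$ times the integral. If $\Delta$ is Haar-random of volume $4^{-d}$, then $\Delta^\circ$ is Haar-random of volume $4^d$. The expected number of nonzero $\lambda$ with $\pi|\lambda|^2<d/20$ is
\[ 4^d(d/20)^d/d!\le(e/5)^d<1/2. \]
The two sums, taken over nonzero points, have means $2^{-d}$ and $16^d$. By Markov's inequality, all three conditions hold with positive probability.
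\end{proof}

\begin{theorem}\label{thm:periodic}
Let $\delta>0$ with $\delta\ne1$. For large $d$ there is a finite union $\Lambda_d\subseteq\R^{2d}$ of cosets of a lattice, of density $\delta$, with the following property. The system $\G(\varphi_d,\Lambda_d)$ is a frame if $\delta>1$ and a Riesz sequence if $\delta<1$, with bounds
\[ A=(\sqrt\delta-1)^2-o(1),\qquad B=(\sqrt\delta+1)^2+o(1)\qquad(d\to\infty). \]
\end{theorem}

\begin{proof}
Put $k=d^2$. Let $p=4^{-d}\delta(1-1/d)$ if $\delta>1$, and $p=4^{-d}\delta(1+1/d)$ if $\delta<1$. Let $\Delta$ be as in Lemma~\ref{lem:parent}, and let $\Delta_1,\dots,\Delta_m$ be the cosets of $32\Delta$ in $\Delta$, where $m=32^{2d}$. For $I\subseteq\{1,\dots,m\}$, let $C_I$ be the analysis operator of $\G(\varphi_d,\bigcup_{i\in I}\Delta_i)$. We write $C_i=C_{\{i\}}$, and $C_\Delta$ for the analysis operator of the whole lattice.

\emph{Step 1: Small and large unions of cosets.}
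Recall that $|\langle\pi(\lambda)\varphi_d,\pi(\mu)\varphi_d\rangle|=e^{-\pi|\lambda-\mu|^2/2}$. Given $\lambda\in\Delta$, each coset $\Delta_i$ contains at most one point $\mu$ with $\pi|\mu-\lambda|^2<12.8d$. Hence
\[ \sum_{\mu\in\Delta_i\setminus\{\lambda\}}e^{-\pi|\lambda-\mu|^2/2}\le e^{-d/40}+5\cdot16^de^{-3.2d}\le6e^{-d/40}. \]
By \eqref{eq:janssen} we also have $\|4^{-d}C_\Delta^*C_\Delta-\Id\|\le4\cdot2^{-d}$. Schur's test and the identity $C_{I^c}^*C_{I^c}=C_\Delta^*C_\Delta-C_I^*C_I$ now show that, uniformly for $|I|\le k+1$,
\begin{equation}\label{eq:blocks}
\|C_IC_I^*-\Id\|=o(1),\qquad\|p\,C_{I^c}^*C_{I^c}-\delta\,\Id\|=o(1).
\end{equation}

\emph{Step 2: Moments.}
Let $\xi_1,\dots,\xi_m$ be independent Bernoulli variables with mean $p$, and let $\Lambda$ be the union of the cosets with $\xi_i=1$. The functions
\[ \chi_I=\prod_{i\in I}\frac{\xi_i-p}{\sqrt{p(1-p)}} \]
form an orthonormal basis for the functions of $\xi$. For fixed $i$, the functions $\chi_{i,J}=p^{-1/2}\xi_i\chi_J$ with $i\notin J$ form an orthonormal basis for those that vanish when $\xi_i=0$. So the random vectors in $L^2(\R^d)$ and in $\ell^2(\Lambda)$, with the mean square norm, form the Hilbert spaces
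\[ \mathcal X=\bigoplus_IL^2(\R^d)\otimes\chi_I,\qquad\mathcal Y=\bigoplus_{(i,J):\,i\notin J}\ell^2(\Delta_i)\otimes\chi_{i,J}. \]
Let $\mathcal X_j$ and $\mathcal Y_j$ be the subspaces where $|I|\le j$ and $|J|\le j$, respectively.

The random analysis operator $C$ of $\Lambda$ defines an operator $\mathbf C\colon\mathcal X\to\mathcal Y$. The product $\xi_i\chi_I$ equals $\sqrt p\,\chi_{i,I}$ if $i\notin I$, and $\sqrt{1-p}\,\chi_{i,I\setminus\{i\}}$ if $i\in I$. Thus $\mathbf C=U+V$, where
\[ U(f\otimes\chi_I)=\sqrt p\sum_{i\notin I}C_if\otimes\chi_{i,I},\qquad V(f\otimes\chi_I)=\sqrt{1-p}\sum_{i\in I}C_if\otimes\chi_{i,I\setminus\{i\}}. \]
Each pair $(i,J)$ occurs for exactly one $I$ in each of these formulas. Therefore $U$ is the orthogonal direct sum of the operators $\sqrt p\,C_{I^c}$, and $V$ is the orthogonal direct sum of the operators $\sqrt{1-p}\,C_I$. For unit vectors $f\in\mathcal X_k$ and $c\in\mathcal Y_k$, \eqref{eq:blocks} gives
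\begin{align*}
\|Uf\|&=\sqrt\delta+o(1),&\|Vf\|&\le1+o(1),\\
\|V^*c\|&=1+o(1),&\|U^*c\|&\le\sqrt\delta+o(1).
\end{align*}

Define $X=C^*C-(1+\delta)$ if $\delta>1$, and $X=CC^*-(1+\delta)$ if $\delta<1$. By the triangle inequality, $\|\mathbf Cf\|$ (for $\delta>1$) or $\|\mathbf C^*c\|$ (for $\delta<1$) lies between $|\sqrt\delta-1|-o(1)$ and $\sqrt\delta+1+o(1)$. So the compression of $X$ to $\mathcal X_k$, respectively $\mathcal Y_k$, has norm at most a number $\beta\ge2\sqrt\delta$ with $\beta=2\sqrt\delta+o(1)$.

We have $\mathbf C\mathcal X_j\subseteq\mathcal Y_j$ and $\mathbf C^*\mathcal Y_j\subseteq\mathcal X_{j+1}$. Hence $X$ raises the index $j$ by at most one, and on $\mathcal X_0$ or $\mathcal Y_0$ the operator $X^k$ agrees with the $k$-th power of this compression. For $\lambda\in\Delta_i$ we obtain
\begin{equation}\label{eq:moments}
\E\|X^k\pi(\lambda)\varphi_d\|^2\le\beta^{2k}\quad(\delta>1),\qquad\E\|X^k\xi_ie_\lambda\|^2\le\beta^{2k}\quad(\delta<1).
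\end{equation}

\emph{Step 3: The norm.}
If $\delta<1$, let $M$ be $X^k$, extended by zero to $\ell^2(\Delta)$. If $\delta>1$, let
\[ M=C_\Delta X^kC_\Delta^*=\big(C_\Delta C_\Delta^*\mathbf 1_\Lambda-(1+\delta)\big)^kC_\Delta C_\Delta^*. \]
In both cases $\|X\|^k\le\|M\|$; in the second case this uses $C_\Delta^*C_\Delta\ge1$. By \eqref{eq:moments}, $\E\|Me_\lambda\|^2\le2\cdot4^d\beta^{2k}$. Since $\Lambda$ is invariant under $32\Delta$, the number $\|Me_\lambda\|$ depends only on the coset of $\lambda$. Consequently
\[ \E\sup_\lambda\|Me_\lambda\|\le(2\cdot4^dm)^{1/2}\beta^k. \]

The matrix $M$ is a product of at most $k+1$ matrices with entries bounded by $(2+\delta)e^{-\pi|\lambda-\mu|^2/2}$. By Lemma~\ref{lem:parent} and the inequality $|\lambda|\le\pi|\lambda|^2/4+1/\pi$, the hypotheses of Lemma~\ref{lem:schur} hold with $b=3d$ when $d$ is large. Taking $r=d^4$, we get
\[ \E\|X\|^k\le e^{O(d\log d)}\beta^k. \]
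As $k=d^2$, Markov's inequality shows that $\|X\|\le2\sqrt\delta+o(1)$ with probability at least $1/2$. On this event $\G(\varphi_d,\Lambda)$ has the required bounds.

\emph{Step 4: The density.}
The density $\delta'=4^dm^{-1}\sum_i\xi_i$ of $\Lambda$ has mean $4^dp$ and variance $O(256^{-d})$. With probability tending to $1$, we therefore have $\delta'=\delta+O(1/d)$, with $\delta'\le\delta$ if $\delta>1$ and $\delta'\ge\delta$ if $\delta<1$. Fix an outcome for which this and the conclusion of Step 3 both hold. Put $\Lambda_d=\sqrt t\,\Lambda$, where $t^d=\delta'/\delta$. This set has density $\delta$, and by Lemma~\ref{lem:monotone} the bounds change only by a factor $1+o(1)$.
\end{proof}

Theorem~\ref{intro:main} follows from Theorem~\ref{thm:periodic} and Theorem~\ref{thm:blt}(i), applied with $H$ trivial and $\sigma=\max\{\delta,1/\delta\}$.

\section{Optimal lattices in the adeles}\label{sec:adeles}

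Let $\A=\R\times\A_f$ be the adele ring of $\Q$, and let $\widehat\Z=\prod_p\Z_p$. We identify $\A_f$ with its dual by means of the character $\psi$ that is trivial on $\widehat\Z$ and satisfies $\psi(q)=e^{2\pi iq}$ for $q\in\Q$. The phase space of $\A^d$ is then $\R^{2d}\times\A_f^{2d}$, and the diagonal copy of $\Q^{2d}$ is a lattice of volume $1$ in it.

Here the randomness can be placed in the window at the finite places, so the point set can remain a lattice. The construction works in each fixed dimension.

\subsection{Twisted Gaussian sums}

For $\mu=(m,n)$ and $\nu=(m',n')$, write $[\mu,\nu]=nm'-mn'$. We say that a family of unitaries $(W(\mu))_{\mu\in\Z^2}$ has \emph{flux} $\vartheta$ if
\[ W(\mu)W(\nu)=e^{2\pi i\vartheta[\mu,\nu]}W(\mu+\nu). \]
For $b>0$, put $\theta(m)=e^{-\pi b^2m^2/2}$ and $\hat\theta(y)=\sum_m\theta(m)e^{2\pi imy}$. The function $\hat\theta$ is even, and it is positive by Poisson summation.

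\begin{lemma}\label{lem:flux}
If $W$ has flux $\vartheta$, then
\[ \Big\|\sum_{\mu\in\Z^2}e^{-\pi b^2|\mu|^2/2}W(\mu)\Big\|\le\Phi_b(\vartheta)\coloneqq\sum_{n\in\Z}\theta(n)\hat\theta(\vartheta n). \]
If $N$ is prime and $b^2N$ lies between two fixed positive constants, then, uniformly in $\vartheta_0$,
\[ \frac1{N-1}\sum_{u=1}^{N-1}\Phi_b(\vartheta_0+u/N)=O(\sqrt N). \]
\end{lemma}

\begin{proof}
Put $U=W(1,0)$, and write $W(0,1)=e^{2\pi iY}$ with $Y$ self-adjoint. Then $W(m,n)=e^{2\pi i\vartheta mn}U^me^{2\pi inY}$, so the sum equals $\sum_m\theta(m)U^m\hat\theta(Y+\vartheta m)$. The operators $\hat\theta(Y+\vartheta m)$ are positive, and
\[ U^m\hat\theta(Y+\vartheta m)U^{-m}=\hat\theta(Y-\vartheta m). \]
By the Cauchy--Schwarz inequality, the norm is at most
\[ \sup_y\sum_m\theta(m)\hat\theta(y+\vartheta m)=\sup_y\sum_n\theta(n)\hat\theta(\vartheta n)e^{2\pi iny}=\Phi_b(\vartheta). \]

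For the second claim, note that $\sum_{n\in\Z}\theta(n)=O(\sqrt N)$ and $\sum_{n\in N\Z}\theta(n)=O(1)$. If $N\nmid n$, the average of $\hat\theta(\vartheta_0n+un/N)$ over $u$ is at most $\frac N{N-1}\sum_{m\in N\Z}\theta(m)=O(1)$. If $N\mid n$, we use $\hat\theta\le\hat\theta(0)=O(\sqrt N)$.
\end{proof}

\subsection{The construction}

\begin{theorem}\label{thm:adeles}
Let $d\ge1$, $\eps>0$, and $\delta>0$ with $\delta\ne1$. There are a lattice $\Delta$ of volume $1/\delta$ in the phase space of $\A^d$ and a locally constant, compactly supported unit vector $h\in L^2(\A_f^d)$ with the following property. The system $\G(\varphi_d\otimes h,\Delta)$ is a frame if $\delta>1$ and a Riesz sequence if $\delta<1$, with bounds within $\eps$ of $(\sqrt\delta-1)^2$ and $(\sqrt\delta+1)^2$.
\end{theorem}

\begin{proof}
By the duality principle it suffices to treat $\delta<1$. Let $N$ be an odd prime, let $u\in\F_N^\times$, and put $a=(N\delta^{1/d})^{-1/2}$. All asymptotics in this proof refer to $N\to\infty$ with $d$ and $\delta$ fixed.

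\emph{Step 1: Reduction to a finite group.}
Define unitaries on $L^2(\R)$ and on $\ell^2(\F_N)$ by
\[ \rho(y,\omega)f(t)=e^{\pi i\omega(2t-y)}f(t-y),\qquad\rho_u(m,n)f(x)=e^{2\pi iun(2x-m)/N}f(x-m). \]
The families $\mu\mapsto\rho(a\mu)$ and $\rho_u$ have fluxes $a^2/2$ and $u/N$. Put $W(\mu)=\rho(a\mu)\otimes\rho_u(\mu)$, and use the same symbol for the $d$-fold tensor product, indexed by $\mu\in\Z^{2d}$.

Choose $\tilde u\in\widehat\Z^\times$ with $\tilde u\equiv2u\pmod N$, and let
\[ \Delta=\{(am,an;\,m,\tilde un/N):m,n\in\Q^d\}\subseteq\R^{2d}\times\A_f^{2d}. \]
This is the image of $\Q^{2d}$ under an automorphism, and its volume is $a^{2d}N^d=1/\delta$. We identify $\ell^2(\F_N^d)$ isometrically with the functions $h$ on $\A_f^d$ that are supported in $\widehat\Z^d$ and invariant under $N\widehat\Z^d$.

For $\mu=(m,n)\in\Z^{2d}$, the corresponding point of $\Delta$ acts on $\varphi_d\otimes h$ as $W(\mu)$, up to a phase. For all other $(m,n)$ we have $\langle h,\pi(m,\tilde un/N)h\rangle=0$. Indeed, if $m\notin\Z^d$ the supports are disjoint, and if $n\notin\Z^d$ the modulation is nontrivial on $N\widehat\Z^d$. So the Gram operator of $\G(\varphi_d\otimes h,\Delta)$ is unitarily equivalent to a direct sum of copies of $T^*T$, where
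\[ T\colon\ell^2(\Z^{2d})\to L^2(\R^d)\otimes\ell^2(\F_N^d),\qquad Te_\mu=W(\mu)(\varphi_d\otimes h). \]

We take $h=N^{-d/2}\sum_x\xi_xe_x$, with independent standard real Gaussians $\xi_x$, $x\in\F_N^d$. Then $T=\sum_x\xi_xT_x$, where $T_xe_\mu=N^{-d/2}W(\mu)(\varphi_d\otimes e_x)$.

\emph{Step 2: Covariances.}
Let $e_{yx}$ be the matrix unit that maps $e_x$ to $e_y$, and set
\[ Y_1=\sum_{x,y}T_x^*T_y\otimes e_{yx},\qquad Y_2=\sum_{x,y}T_xT_y^*\otimes e_{yx}. \]
We claim that, for a suitable choice of $u$,
\begin{equation}\label{eq:cov}
\begin{gathered}
\Big\|\sum_xT_x^*T_x-\Id\Big\|=o(1),\qquad\Big\|\sum_xT_xT_x^*-\delta\,\Id\Big\|=o(1),\\
\|Y_1\|+\|Y_2\|=O(N^{-1/2}).
\end{gathered}
\end{equation}
These four operators are $d$-th tensor powers of their one-dimensional versions. For the rest of this step we compute with those, keeping the value of $a$.

Put $\vartheta=a^2/2+u/N$ and $(R(\nu)c)_\mu=e^{-2\pi i\vartheta[\mu,\nu]}c_{\mu+\nu}$, so that $R$ has flux $-\vartheta$. Comparing matrix entries gives
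\[ T_x^*T_y=\frac1N\sum_{\nu\in\Z^2}e^{-\pi a^2|\nu|^2/2}\langle\rho_u(\nu)e_y,e_x\rangle R(\nu). \]
The trace of $\rho_u(\nu)$ is $N$ for $\nu\in N\Z^2$ and $0$ otherwise. Since $a^2N^2\to\infty$, it follows that $\sum_xT_x^*T_x=\Id+o(1)$. Moreover,
\[ Y_1=\frac1N\sum_{\nu\in\Z^2}e^{-\pi a^2|\nu|^2/2}R(\nu)\otimes\rho_u(\nu)^{\mathsf T}. \]
Transposition reverses the flux, so the unitaries in this sum have flux $-a^2/2-2u/N$.

Next, let $\Pi$ be the projection onto $\C\varphi_1$. Then
\[ T_xT_y^*=\frac1N\sum_\mu W(\mu)(\Pi\otimes e_{xy})W(\mu)^*. \]
For $\zeta\in\R^2$, Janssen's representation for the windows $\varphi_1$ and $\rho(-\zeta/a)\varphi_1$ can be written as
\begin{equation}\label{eq:twisted}
\sum_{\mu\in\Z^2}e^{2\pi i[\mu,\zeta]}\rho(a\mu)\Pi\rho(a\mu)^*=a^{-2}\sum_{z\in a^{-1}(\Z^2-\zeta)}e^{-\pi|z|^2/2}\rho(z).
\end{equation}
The case $\zeta=0$ gives $\sum_xT_xT_x^*=\delta^{1/d}\,\Id+o(1)$. To compute $Y_2$, we use
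\begin{gather*}
\sum_{x,y}e_{xy}\otimes e_{yx}=\frac1N\sum_{\nu\in\F_N^2}\rho_u(\nu)\otimes\rho_u(-\nu),\\
\rho_u(\mu)\rho_u(\nu)\rho_u(\mu)^*=e^{4\pi iu[\mu,\nu]/N}\rho_u(\nu),
\end{gather*}
and apply \eqref{eq:twisted} with $\zeta=2u\nu/N$. With $b=1/(aN)$ and $v=(-2u)^{-1}\in\F_N$, the result is
\[ Y_2=b^2\sum_{\mu\in\Z^2}e^{-\pi b^2|\mu|^2/2}\rho(b\mu)\otimes\rho_u(v\mu)\otimes\rho_u(-v\mu). \]
The unitaries in this sum have flux $b^2/2+u'/N$, where $u'=2uv^2=(2u)^{-1}$ in $\F_N$.

Both $a^2N$ and $b^2N$ are constant, and both $-2u$ and $(2u)^{-1}$ run through $\F_N^\times$ as $u$ does. By Lemma~\ref{lem:flux}, the average of $\|Y_1\|+\|Y_2\|$ over $u$ is $O(N^{-1/2})$. This proves \eqref{eq:cov}.

\emph{Step 3: Moments.}
On polynomials in $\xi$, multiplication by $\xi_x$ equals $\partial_x+\partial_x^*$, where $\partial_x=\partial/\partial\xi_x$ and the adjoint is taken for the Gaussian measure. So on vector-valued polynomials we have $T=U+V$, with
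\[ U=\sum_xT_x\otimes\partial_x^*,\qquad V=\sum_xT_x\otimes\partial_x. \]
The relation $\partial_x\partial_y^*=\delta_{xy}+\partial_y^*\partial_x$ gives
\begin{align*}
U^*U&=\sum_xT_x^*T_x+\sum_{x,y}T_x^*T_y\otimes\partial_y^*\partial_x,\\
VV^*&=\sum_xT_xT_x^*+\sum_{x,y}T_xT_y^*\otimes\partial_y^*\partial_x .
\end{align*}
The Hermite polynomials of degree $j$ form the $j$-th symmetric tensor power of $\ell^2(\F_N^d)$. On this space, $\partial_y^*\partial_x$ is the sum of the actions of $e_{yx}$ on the $j$ factors. The two double sums therefore preserve the degree, and have norms at most $j\|Y_1\|$ and $j\|Y_2\|$ in degree $j$.

Let $k=\lceil\log^2N\rceil$. By \eqref{eq:cov}, every unit vector $c$ of degree at most $2k$ satisfies $\|Uc\|=1+o(1)$ and $\|Vc\|\le\sqrt\delta+o(1)$. Hence the compression of $X=T^*T-(1+\delta)$ to these vectors has norm at most $\beta=2\sqrt\delta+o(1)$. Since $X$ raises the degree by at most two, we conclude that
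\[ \E\|X^ke_0\|^2\le\beta^{2k}. \]

\emph{Step 4: The norm.}
The variable $\|h\|^2$ has mean $1$ and variance $2N^{-d}$. So there is an outcome with $\|h\|=1+o(1)$ and $\|X^ke_0\|\le2\beta^k$. For this outcome, $|X_{\mu\nu}|\le4e^{-\pi a^2|\mu-\nu|^2/2}$. Thus the hypothesis of Lemma~\ref{lem:schur} holds on $\Z^{2d}$ with an exponent of size $O(N)$. The matrix $X$ commutes with twisted translations of $\Z^{2d}$, so $\|X^ke_\mu\|$ does not depend on $\mu$. Taking $r=N^2$ in the lemma gives
\[ \|X\|^k\le2(2N^2+1)^d\beta^k+e^{O(kN)-N^2}. \]
Since $(\log N)/k\to0$, we get $\|X\|\le2\sqrt\delta+o(1)$. Normalizing $h$ and taking $N$ large completes the proof.
\end{proof}

Let $\K$ be a number field, let $r\in\N$, and put $d=r[\K:\Q]$. As a topological group, $\A_\K^r$ is isomorphic to $\A^d=\R^d\times\A_f^d$, see \cite{EJLO}. Theorems~\ref{thm:blt} and~\ref{thm:adeles} therefore give the following estimate, which is uniform in $\K$.

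\begin{corollary}\label{cor:adeles}
Let $\delta>0$ with $\delta\ne1$, and suppose that $d=r[\K:\Q]\ge2$. Let $\kappa$ be the infimum of $B/A$ over all Gabor frames (if $\delta>1$) or Riesz sequences (if $\delta<1$) in $L^2(\A_\K^r)$ with a lattice of volume $1/\delta$ and a window $\varphi_d\otimes h$, $h\in S_0(\A_f^d)$. Then
\[ \Ram(\delta)-C_\delta\,d^{-1/3}\log d\le\kappa\le\Ram(\delta). \]
\end{corollary}

\begin{remark}
The adeles of a global function field have no Euclidean factor. By Theorem~\ref{intro:ejlo}, they carry orthonormal Gabor bases with windows in $S_0$, whatever the degree of the field. For number fields of large degree, Corollary~\ref{cor:adeles} gives the exact price of the infinite places for windows that are Gaussian there.
\end{remark}

\end{document}
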